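\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\nbar}{\bar{\mathfrak n}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RO}{\mathrm O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Archimedean Full Theta Lifts and Standard Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
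\keywords{Theta lifting, standard module, doubling zeta integral, irreducibility}
\subjclass[2020]{11F27, 22E46, 22E50}

\begin{abstract}
For every archimedean dual pair of type I, we prove that each full theta lift from the smaller member is a quotient of the standard module of the small theta lift.
The proof rests on a strict inequality: at the Siegel--Weil point, the standard $L$-factor of every other constituent has a pole of smaller order than that of the small lift.
We also prove a converse for extensions of length two. In equal rank it gives a necessary and sufficient condition for the full lifts in both directions to be irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be $\BR$, $\BC$ or $\BH$ with its usual involution, or $\BC$ with the trivial involution.
Let $V$ be an $\epsilon$-Hermitian space of dimension $m$ over $D$, and let $W$ be a $(-\epsilon)$-Hermitian space of dimension $n\geq1$.
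Their isometry groups $G$ and $G'$ form a dual pair of type I. As usual, a real symplectic group is replaced by its metaplectic cover when its partner is an odd orthogonal group, and then only genuine representations are considered.
Write $\g,\g'$ for the complexified Lie algebras and $K,K'$ for maximal compact subgroups.

After choosing an additive character and splitting characters, we obtain the Fock model $\omega=\omega_V$ of the Weil representation, which is a $(\g\oplus\g',K\times K')$-module.
By a \emph{$G$-module} we mean a $(\g,K)$-module of finite length. The symbols $\Hom_G$ and $\Ext_G$ refer to the category of $(\g,K)$-modules.
An irreducible $G$-module $\pi$ \emph{occurs} if $\Hom_G(\omega,\pi)\neq0$. The same conventions apply to $G'$.

\begin{thm}[{\cite[Theorem 2.1]{How89}}]
If $\pi$ occurs, the largest $\pi$-isotypic quotient of $\omega$ is $\pi\otimes\Theta(\pi)$ for a $G'$-module $\Theta(\pi)$ with a unique irreducible quotient $\theta(\pi)$.
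The map $\theta$ is a bijection between the irreducible modules of $G$ and of $G'$ that occur.
\end{thm}

It is the full lift $\Theta(\pi)$, rather than the small lift $\theta(\pi)$, that appears in see-saw identities, so one would like to know its other constituents.
Geng and Wu \cite{GWa} recently showed that $\theta(\pi)$ appears in $\Theta(\pi)$ only once.
Here we study the rest of $\Theta(\pi)$, for arbitrary $\pi$, when $G$ is the smaller member of the pair. Precisely, define $\kappa$ by
\[
\begin{array}{c|ccccc}
G' & \text{symplectic} & \Sp(p,q) & \text{unitary} & \RO^*(2n) & \text{orthogonal}\\ \hline
\kappa & 1 & 1/2 & 0 & -1/2 & -1
\end{array}
\]
where the first and last columns include the complex groups. Except in Section~\ref{Sec: examples}, we assume
\begin{equation}\label{Eq: size}
m\leq n+\kappa .
\end{equation}
Every dual pair of type I satisfies \eqref{Eq: size} in at least one of its two orderings.

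For an irreducible $G'$-module $\tau$, let $\Delta(\tau)$ be the standard module with Langlands quotient $\tau$, and let $\nabla(\tau)$ be the costandard module with Langlands submodule $\tau$.
The following is the main theorem of the paper.

\begin{thm}\label{Thm: intro-standard}
For every irreducible $G$-module $\pi$ that occurs, $\Theta(\pi)$ is a quotient of the standard module $\Delta(\theta(\pi))$.
\end{thm}

Thus every upper bound for standard modules applies to full theta lifts.

\begin{cor}\label{Cor: intro-standard}
Suppose that $\pi$ occurs, and let $\tau$ be an irreducible $G'$-module.
\begin{enumerate}
\item We have $[\Theta(\pi):\tau]\leq[\Delta(\theta(\pi)):\tau]$. In particular, $\Theta(\pi)$ is irreducible whenever $\Delta(\theta(\pi))$ is, for instance when $\theta(\pi)$ is tempered.
\item The modules $\Theta(\pi)$ and $\theta(\pi)$ have the same minimal $K'$-types in the sense of Vogan. Each of them has multiplicity one in $\Theta(\pi)$ and generates it.
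\item The space $\Hom_{G\times G'}(\omega,\pi\otimes\nabla(\tau))$ is one-dimensional if $\tau\simeq\theta(\pi)$, and is zero otherwise.
\end{enumerate}
\end{cor}

Part (2) contrasts with the behaviour of the $K'$-types of lowest degree, which may have higher multiplicity \cite[Section 5]{GWa}.
The same bounds hold for smooth lifts; see Subsection~\ref{Subsec: smooth}.

We deduce Theorem~\ref{Thm: intro-standard} from a statement about $L$-factors. Put
\[
s_0:=\tfrac d2(n+\kappa-m)\geq0,
\]
where $d=2$ if $D=\BH$ and $d=1$ otherwise.
Let $L(s,\tau)$ be the standard $L$-factor of $\tau$ given by the doubling method, twisted by the splitting character attached to $V$.
Denote by $\ord(\tau)\geq0$ the order of its pole at $s=s_0+\frac12$.
We write $\rad X$ for the intersection of the maximal submodules of $X$.

\begin{thm}\label{Thm: intro-pole}
Suppose that $\pi$ occurs. Every constituent $\tau$ of $\rad\Theta(\pi)$ satisfies
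\[
\ord(\tau)<\ord(\theta(\pi)).
\]
\end{thm}

The idea is to apply the doubling zeta integral to the reducible module $\Theta(\pi)$ itself.
Its leading Laurent coefficient at $s_0$ lies in a space which turns out to be one-dimensional, and the theta correspondence supplies an element of this space that kills the radical.
Theorem~\ref{Thm: intro-standard} follows because $\ord$ cannot increase from a Langlands quotient to the other constituents of its standard module.

The same method shows that a drop in $\ord$ forces reducibility.

\begin{thm}\label{Thm: intro-layer}
Assume that $s_0=0$, or that $G'$ is neither $\Sp(p,q)$ nor a complex symplectic group.
Suppose that $\pi$ occurs, and put $\pi':=\theta(\pi)$. For every irreducible $\tau$ with $\ord(\tau)<\ord(\pi')$,
\[
\dim\Ext^1_{G'}(\pi',\tau)-[\Theta(\pi'):\theta(\tau)]
\leq\dim\Hom_{G'}(\rad\Theta(\pi),\tau)
\leq\dim\Ext^1_{G'}(\pi',\tau).
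\]
Here $\Theta(\pi')$ is the full lift back to $G$, and the bracket is zero if $\tau$ does not occur.
\end{thm}

Call $\tau$ a \emph{lower neighbour} of $\pi'$ if $\Ext^1_{G'}(\pi',\tau)\neq0$ and $\ord(\tau)<\ord(\pi')$.
When $s_0=0$, both orderings of the pair satisfy \eqref{Eq: size}, so this notion also makes sense for $G$.

\begin{cor}\label{Cor: intro-criterion}
Suppose that $\pi$ occurs, and put $\pi':=\theta(\pi)$.
\begin{enumerate}
\item If $\pi'$ has no lower neighbour, then $\Theta(\pi)$ is irreducible.
\item Under the assumption of Theorem~\ref{Thm: intro-layer}, let $\tau$ be a lower neighbour of $\pi'$. Then $\Theta(\pi)$ or $\Theta(\pi')$ is reducible. If $\tau$ does not occur, then $\Theta(\pi)$ is reducible.
\item If $s_0=0$, then $\Theta(\pi)$ and $\Theta(\pi')$ are both irreducible if and only if neither $\pi$ nor $\pi'$ has a lower neighbour.
\end{enumerate}
\end{cor}

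These results do not give a formula for all the multiplicities $[\Theta(\pi):\tau]$. They also leave open which of the two lifts is reducible in (2) when $\tau$ occurs.

Let us compare with earlier work.
Loke and Ma \cite{LM15} studied the irreducibility of full lifts of unitary representations in the stable range.
In almost equal rank, the induction principle is the classical tool for matching standard modules \cite{AB98,Pau98}. In general rank the induced modules that it produces are not standard; see \cite{BH21} for this difficulty over $p$-adic fields.
The link between full lifts and poles of $L$-factors goes back to Fang, Sun and Xue \cite{FSX18}. It is developed for archimedean pairs of type II in \cite{GWb}, under holomorphy assumptions. Related $p$-adic results are in \cite{CZ23}.
Our use of the doubling see-saw follows Gan and Takeda \cite{GT16}, and the uniqueness statement we need is a variant, for a reducible module, of the Kudla--Rallis conjecture proved over $p$-adic fields by Droschl \cite{Dro23}.
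The argument that excludes other Witt towers is the one behind the conservation relations \cite{SZ15}.
The main theorem of \cite{GWa} is an input to our proof.

Section~\ref{Sec: preliminaries} collects what we need about degrees, standard modules and the doubling method.
Theorem~\ref{Thm: intro-pole} is proved in Section~\ref{Sec: poles}, and the remaining statements in Section~\ref{Sec: proofs}.
Section~\ref{Sec: examples} shows that Theorem~\ref{Thm: intro-standard} can fail as soon as $m=n+\kappa+1$.

\section{Preliminaries}\label{Sec: preliminaries}

We begin by extending $\Theta$ to reducible modules. For a $G'$-module $X$ with contragredient $X^\vee$, put
\[
\Theta(X):=(\omega\otimes X^\vee)_{G'},
\]
where the subscript denotes $(\g',K')$-coinvariants. Define $\Theta(Y)$ for a $G$-module $Y$ in the same way.
For irreducible modules these are the full lifts. We have
\begin{equation}\label{Eq: adjunction}
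\Hom_G(\Theta(X),Y)=\Hom_{G\times G'}(\omega,Y\otimes X)=\Hom_{G'}(\Theta(Y),X).
\end{equation}
A short exact sequence $0\to X_1\to X\to X_2\to0$ gives an exact sequence
\begin{equation}\label{Eq: right exact}
\Theta(X_2)\to\Theta(X)\to\Theta(X_1)\to0 .
\end{equation}
In particular $\Theta(X)$ has finite length.

There is an automorphism $\delta$ of $G\times G'$, preserving each factor, which takes $\omega$ and every irreducible module to their contragredients \cite{MVW87,LST14}.
Set $X^\dagger:=(X^\vee)^\delta$. This is an exact contravariant duality that fixes every irreducible module.

The \emph{degree} of a $K'$-type is the least degree of a polynomial in the Fock model that lies in its isotypic component, or $\infty$ if there is none.
Let $\deg X$ be the least degree of a $K'$-type of $X$, and likewise for $G$.
The next lemma holds for all dual pairs and in both directions.

\begin{lem}[{\cite[Lemmas 3.3 and 4.1]{How89}, \cite[Theorem 1.3]{GWa}}]\label{Lem: degree}
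Let $\rho$ be an irreducible module that occurs. Then its types of lowest degree occur in the joint harmonics, and $\deg\theta(\rho)=\deg\rho$.
Every constituent of $\rad\Theta(\rho)$ has degree greater than $\deg\rho$. In particular, $[\Theta(\rho):\theta(\rho)]=1$.
\end{lem}

We turn to the Langlands classification. An irreducible $G'$-module $\tau$ determines a standard parabolic subgroup $P=MN$ and an irreducible $M$-module
\[
T_\tau=T_1|\det|^{e_1}\otimes\cdots\otimes T_r|\det|^{e_r}\otimes T_0,
\qquad e_1>\cdots>e_r>0 .
\]
Here $T_1,\ldots,T_r$ are tempered modules of groups $\GL_a(D)$, and $T_0$ is a tempered module of a group of the same type as $G'$.
In the metaplectic case the general linear factors are twisted by the usual genuine character.
With normalized induction,
\[
\Delta(\tau)=\Ind_P^{G'}T_\tau,\qquad \nabla(\tau)=\Ind_{\bar P}^{G'}T_\tau\simeq\Delta(\tau)^\dagger .
\]
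These two modules have the same constituents, and $\tau$ has multiplicity one in each.
The numbers $e_i$ define a dominant real exponent $\nu(\tau)$ on the maximal split torus. We measure it with a Weyl group invariant inner product.

A dominant exponent $\nu$ determines a standard parabolic subgroup $P=MN$.
The split centres of the general linear factors of $M$ act on the normalized Jacquet module $X/\nbar X$.
Let $J_\nu(X)$ be the sum of the generalized weight spaces whose weights have real part $\nu$.

\begin{lem}\label{Lem: leading exponent}
Let $\mathcal C_\nu$ be the category of $G'$-modules whose constituents $\rho$ all satisfy $\|\nu(\rho)\|\leq\|\nu\|$.
\begin{enumerate}
\item For irreducible $\rho\in\mathcal C_\nu$, we have $J_\nu(\rho)=T_\rho$ if $\nu(\rho)=\nu$, and $J_\nu(\rho)=0$ otherwise.
\item The functor $J_\nu$ is exact on $\mathcal C_\nu$.
\item If $\nu(\tau)=\nu$, then $\Hom_{G'}(X,\nabla(\tau))=\Hom_M(J_\nu(X),T_\tau)$.
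\end{enumerate}
\end{lem}

\begin{proof}
We use two facts from the proof of the Langlands classification; see \cite[Chapter IV]{BW00} and \cite{HS83}. For orthogonal groups they follow by restriction to the special orthogonal group.
First, every weight $\lambda$ of $\rho/\nbar\rho$ satisfies $\langle\operatorname{Re}\lambda,\nu\rangle\leq\langle\nu(\rho),\nu\rangle$.
Second, $J_{\nu(\rho)}(\rho)=T_\rho$.
Part (1) follows from these and the Cauchy--Schwarz inequality.

For $X\in\mathcal C_\nu$, the weights of $X/\nbar X$ therefore satisfy $\langle\operatorname{Re}\lambda,\nu\rangle\leq\|\nu\|^2$.
The inequality is strict on $\nbar^kX/\nbar^{k+1}X$ for $k\geq1$, as this is a quotient of $\nbar^{\otimes k}\otimes X/\nbar X$.
Hence $J_\nu(X)$ can be computed from $X/\nbar^kX$ for any $k\geq1$, and (2) follows from the Artin--Rees lemma, as for Casselman's Jacquet functor.
Part (3) is Frobenius reciprocity.
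\end{proof}

\begin{lem}\label{Lem: GL tempered}
If $T$ and $T'$ are non-isomorphic irreducible tempered modules of $\GL_a(D)$, then $\Ext^1(T',T)=0$.
\end{lem}

\begin{proof}
Unitary induction is irreducible for $\GL_a(D)$. So $T=\Ind_Q\sigma$, where $\sigma$ is a discrete series of a Levi subgroup $L$ that is a product of groups $\GL_1(D)$ and $\GL_2(\BR)$.
The constant term along $Q$, that is, the part of the Jacquet module with unitary central exponents, is an exact functor from tempered modules to tempered $L$-modules (compare the preceding proof and \cite[Chapter 5]{Wal88}).
Among the irreducible tempered $L$-modules, $\sigma$ is determined by its infinitesimal character and by the action of the elements of order two in the centre.
So the $\sigma$-primary part $r_\sigma$ of the constant term is a direct summand, and is again exact.

If $r_\sigma(T')\neq0$, it has $\sigma$ as a quotient, which gives a nonzero map $T'\to T$. Hence $r_\sigma(T')=0$.
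An extension $E$ of $T'$ by $T$ is tempered, so $r_\sigma(E)=r_\sigma(T)$.
By Frobenius reciprocity the identity of $T$ extends to a map $E\to T$.
\end{proof}

Next we recall the doubling method \cite{LR05,Gan12,Yam14}.
Let $G^\square$ be the group attached to $W\oplus W^-$, where $W^-$ has the opposite form, and let $\iota:G'\times G'\to G^\square$ be the natural map.
Let $I(s)$ be the Harish-Chandra module of $G^\square$ obtained by normalized induction of $\chi_V|\det|^s$ from the stabilizer of the diagonal. Here $\chi_V$ is the splitting character, and $\det$ is the reduced norm if $D=\BH$.
We twist the action of the second copy of $G'$ by the usual character, so that the Weil representation of $G\times G^\square$ restricts to $\omega\otimes\omega^\vee$.

For a nonzero $G'$-module $X$ and a holomorphic section $f_s$ of $I(s)$, consider
\[
Z_X(s,f_s):=\int_{G'}f_s(\iota(g,1))\,X(g^{-1})\,dg\ \in\ X\otimes X^\vee .
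\]
The integral is defined through matrix coefficients, and we regard $X\otimes X^\vee$ as a space of operators on $X$.
It converges for $\operatorname{Re}s\gg0$, is $G'\times G'$-equivariant, and continues meromorphically.
The continuation is obtained in \cite{KR90b} from the asymptotic expansion of matrix coefficients. That argument needs only the finite length of $X$. It bounds the order of a pole in terms of the real rank and the powers of logarithms in the expansions, independently of $f_s$.

\begin{dfn}
Let $\ord(X)$ be the least integer such that $(s-s_0)^{\ord(X)}Z_X(s,f_s)$ is holomorphic at $s_0$ for all holomorphic sections $f_s$.
Its value at $s_0$ depends only on $f_{s_0}$, and defines a nonzero map
\[
Z_X^*\in\Hom_{G'\times G'}(I(s_0),X\otimes X^\vee).
\]
\end{dfn}

The operators $Z_X(s,f_s)$ preserve every submodule of $X$, and induce the zeta integrals of its subquotients. So for a nonzero subquotient $Y$ of $X$,
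\begin{equation}\label{Eq: subquotient}
\ord(Y)\leq\ord(X),\quad\text{with equality if and only if $Z_X^*$ acts nontrivially on $Y$.}
\end{equation}

\begin{thm}[{\cite[Theorem 5.2 and Sections 6, 7]{Yam14}}]\label{Thm: Yamana}
Let $\tau$ be an irreducible $G'$-module.
\begin{enumerate}
\item The integer $\ord(\tau)$ is the order of the pole of $L(s,\tau)$ at $s_0+\frac12$.
\item With the twists by $\chi_V$ suppressed,
\[
L(s,\tau)=L(s,T_0)\prod_{i=1}^rL(s+e_i,T_i)\,L(s-e_i,T_i^\vee),
\]
and $L(s,T_0)$ is holomorphic for $\operatorname{Re}s>0$.
\item For every constituent $\rho$ of $\Delta(\tau)$, the ratio $L(s,\rho)/L(s,\tau)$ is entire.
\end{enumerate}
\end{thm}

Part (1) uses $s_0\geq0$, which ensures that the good sections of \cite{Yam14} are the holomorphic ones near $s_0$.
As local $L$-factors have no zeros, we obtain two consequences:
\begin{gather}
\ord(\rho)\leq\ord(\tau)\ \text{ for every constituent $\rho$ of $\nabla(\tau)$},\label{Eq: monotone}\\
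\ord(\tau)\ \text{ depends only on the general linear factors of $T_\tau$}.\label{Eq: GL part}
\end{gather}

Finally we need the structure of $I(s_0)$. For an $\epsilon$-Hermitian space $U$ with isometry group $G_U$, put
\[
R(U):=(\omega_U\otimes\omega_U^\vee)_{G_U}.
\]
If $U$ is compatible with $\chi_V$, then $R(U)$ embeds in $I\bigl(\frac d2(\dim U-n-\kappa)\bigr)$ \cite{KR90a,Zhu92}.
The proof in \cite{Zhu92} bounds the multiplicities of compact types by means of harmonics in the Fock model, so it applies to the algebraic coinvariants used here.
Put $m^c:=2(n+\kappa)-m$. The compatible spaces of dimension $m^c$ then give submodules of $I(s_0)$.
When $U$ has signature $(p,q)$, write $\sign U:=p-q$.

\begin{lem}\label{Lem: degenerate}
There is a surjection $I(s_0)\to R(V)$, whose kernel $N$ is as follows.
\begin{enumerate}
\item Suppose that $G'$ is $\Sp(p,q)$ or complex symplectic, and let $V^c$ be the unique space of dimension $m^c$. Then $I(s_0)=R(V^c)$. If $s_0=0$, then $N=0$.
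\item Suppose that $G'$ is orthogonal, and let $V^c$ be the symplectic space of dimension $m^c$. Then $N=R(V^c)\otimes\det$.
\item In the other cases, $N$ has a finite filtration whose successive quotients are quotients of modules $R(U)$ with $\dim U\leq m^c$ and $\sign U\neq\sign V$. For symplectic $G'$ one has moreover $\sign U\equiv\sign V\pmod4$.
\end{enumerate}
\end{lem}

\begin{proof}
The structure of $I(s_0)$ is determined in \cite{KR90a,LZ97,LZ98,LZ08,Lok06,Yam11}.
We take from these papers that $R(U)$ is an irreducible quotient of $I(s_0)$ for each compatible $U$ of dimension $m$, together with the lists of compact types recalled below.
As $I(s_0)$ is multiplicity free under a maximal compact subgroup, it remains to compare types.

In (1), the types are labelled by Young diagrams with at most $n$ rows, and $R(U)$ contains those with at most $\dim U$ rows. Since $m^c\geq n$, the claim follows.

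In (2), each type has an invariant $\ell\in\{0,\ldots,n\}$, namely the length of the first column of its diagram, halved in the complex case.
The module $R(U)$ contains the types with $\ell\leq\frac12\dim U$, and twisting by $\det$ replaces $\ell$ by $n-\ell$.
Since $\frac12(m+m^c)=n-1$, the types of $R(V)$ and $R(V^c)\otimes\det$ are complementary.

In (3), put $c(U):=\frac d2\sign U$. Let $h=2$ in the symplectic case and $h=1$ otherwise.
The types are labelled by weakly decreasing $n$-tuples with entries in $c(V)+h\BZ$.
If $U$ has signature $(p,q)$, then $R(U)$ contains the tuples with at most $p$ entries above $c(U)$ and at most $q$ entries below $c(U)$.
For $c\in c(V)+h\BZ$, let $(p_c,q_c)$ be the pair of integers with $\frac d2(p_c-q_c)=c$ and with the following sum. The sum is $m$ if $c=c(V)$. Otherwise it is $m^c$, except that for $\RO^*(2n)$ it is whichever of $m,m^c$ has the parity of $c$.
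Then
\[
p_{c-h}+q_c\geq n-1,
\]
with equality when $c$ or $c-h$ is $c(V)$.
The equality, and the fact that $q_c\leq q_{c(V)+h}$ for $c>c(V)$ and $p_c\leq p_{c(V)-h}$ for $c<c(V)$, show that no type of $R(V)$ meets the conditions for another value of $c$.

Conversely, take a tuple that does not occur in $R(V)$. By symmetry, assume that it has more than $p_{c(V)}$ entries above $c(V)$.
Let $c>c(V)$ be minimal such that at most $p_c$ entries lie above $c$.
Then at most $n-p_{c-h}-1\leq q_c$ entries lie below $c$, so the tuple occurs in $R(U)$ for $U$ of signature $(p_c,q_c)$.

Thus, for symplectic and unitary groups, $N$ is the sum of the submodules $R(U)$ with $\dim U=m^c$ and $\sign U\neq\sign V$.
For $\RO^*(2n)$, the quotient of $N$ by this sum is the direct sum of the $R(U)$ with $\dim U=m$ and $U\not\simeq V$.
\end{proof}

\section{Poles of zeta integrals on full theta lifts}\label{Sec: poles}

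The aim of this section is to identify the leading term $Z_X^*$ when $X$ is a full lift.
We first bound the maps out of $R(U)$, for an arbitrary space $U$. In the next formula and the next lemma, lifts and degrees are taken with respect to $\omega_U$.

Let $X$ and $Y$ be $G'$-modules. A map $R(U)\to X\otimes Y^\vee$ is the same as a $G_U$-invariant pairing between $(\omega_U\otimes X^\vee)_{G'}=\Theta(X)$ and $(\omega_U^\vee\otimes Y)_{G'}=\Theta(Y^\dagger)^\delta$.
This gives the see-saw identity
\begin{equation}\label{Eq: seesaw}
\Hom_{G'\times G'}(R(U),X\otimes Y^\vee)=\Hom_{G_U}(\Theta(Y^\dagger),\Theta(X)^\dagger),
\end{equation}
which is natural in $X$ and $Y$.

\begin{lem}\label{Lem: one-dimensional}
\begin{enumerate}
\item Let $\tau_1,\tau_2$ be irreducible $G'$-modules. If $\Theta(\tau_1)\to\Theta(\tau_2)^\dagger$ is a nonzero map, then $\tau_1\simeq\tau_2$ and the image is $\theta(\tau_1)$.
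\item Let $X$ be a $G'$-module such that $\tau_0:=X/\rad X$ is irreducible and every constituent of $\rad X$ has degree greater than $\deg\tau_0$. Then
\[
\dim\Hom_{G'\times G'}(R(U),X\otimes X^\vee)\leq1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image has top $\theta(\tau_1)$ and socle $\theta(\tau_2)$.
Hence $\theta(\tau_1)$ is a constituent of $\Theta(\tau_2)$, and $\theta(\tau_2)$ is a constituent of $\Theta(\tau_1)$.
By Lemma~\ref{Lem: degree} the two have the same degree, so they are isomorphic and have multiplicity one in $\Theta(\tau_1)$. The claim follows.

(2) We may assume that $\Theta(X^\dagger)\neq0$. Let $\rho$ be an irreducible $G_U$-module. By \eqref{Eq: adjunction},
\[
\Hom_{G_U}(\Theta(X^\dagger),\rho)=\Hom_{G'}(\Theta(\rho),X^\dagger).
\]
The image of a nonzero map $\Theta(\rho)\to X^\dagger$ contains the socle $\tau_0$ of $X^\dagger$. Its top $\theta(\rho)$ has degree at most $\deg\tau_0$, by Lemma~\ref{Lem: degree}.
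But the socle is the only constituent of $X^\dagger$ with such a degree. So the image is the socle, and $\rho\simeq\theta(\tau_0)$.
It follows that the top of $\Theta(X^\dagger)$ is a single copy of $\theta(\tau_0)$.

By \eqref{Eq: seesaw} and \eqref{Eq: right exact}, the dimension in question is therefore at most
\[
[\Theta(X):\theta(\tau_0)]\leq\sum_\tau[X:\tau]\,[\Theta(\tau):\theta(\tau_0)].
\]
A constituent $\tau$ of $\rad X$ contributes nothing, since every constituent of $\Theta(\tau)$ has degree at least $\deg\tau>\deg\theta(\tau_0)$.
The top contributes one, by Lemma~\ref{Lem: degree}.
\end{proof}

We now pass from $I(s_0)$ to $R(V)$.

\begin{lem}\label{Lem: factor}
Assume that $s_0=0$, or that $G'$ is neither $\Sp(p,q)$ nor complex symplectic.
Let $X,Y$ be $G'$-modules, and suppose that $Y$ is a quotient of $\omega_V$.
Then every $G'\times G'$-map $I(s_0)\to X\otimes Y^\vee$ factors through $R(V)$.
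\end{lem}

\begin{proof}
We show that $\Hom_{G'\times G'}(N,X\otimes Y^\vee)=0$. In case (1) of Lemma~\ref{Lem: degenerate}, we have $N=0$ by assumption.

Consider case (3). If the space is nonzero, there is a nonzero map $R(U)\to X\otimes Y^\vee$ for one of the spaces $U$ listed there.
It yields a nonzero $G'$-map $\omega_U^\vee\to Y^\vee$.
Pairing this with the surjection $\omega_V\to Y$, we obtain a nonzero $G'$-invariant functional on
\[
\omega_V\otimes\omega_U^\vee=\omega_{V\oplus U^-}.
\]
By Lemma~\ref{Lem: degree}, the trivial $K'$-type then occurs in the joint harmonics for $V\oplus U^-$.
Let $(P,Q)$ be the signature of this space. By symmetry we may assume $P>Q$, and in the symplectic case we then have $P-Q\geq4$.

The description of the joint harmonics \cite{Ada07,LPTZ03} now requires $Q\geq n$.
Indeed, after the shift by $\frac d2(P-Q)$ is removed, the trivial type is given by rectangular diagrams on the side of $Q$.
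In the symplectic case there is one rectangle, with $n/2$ rows of length at least two, and its first two columns must contain at most $Q$ boxes.
In the other two cases the rectangles have $n$ rows in total, and at most $Q$ rows are allowed.
On the other hand, $P+Q\leq m+m^c=2(n+\kappa)$ gives $Q\leq n-1$ in all three cases. This is a contradiction.

In case (2), the same construction shows that the character $\det$ of $G'$ occurs in the Weil representation for the symplectic space $V\oplus V^c$, of dimension $2n-2$.
But its $K'$-type occurs in the joint harmonics only when the symplectic space has dimension at least $2n$ \cite{Ada07,AB95}.
\end{proof}

The following theorem contains Theorem~\ref{Thm: intro-pole}.

\begin{thm}\label{Thm: pole}
Suppose that $\pi$ occurs, and put $X:=\Theta(\pi)$ and $\pi':=\theta(\pi)$.
Then $\Hom_{G'\times G'}(I(s_0),X\otimes X^\vee)$ is one-dimensional, and $\ord(X)=\ord(\pi')$.
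If $\rad X\neq0$, then
\[
\ord(\rad X)<\ord(\pi').
\]
\end{thm}

\begin{proof}
The module $X$ is a quotient of $\omega_V$, and by Lemma~\ref{Lem: degree} it satisfies the hypothesis of Lemma~\ref{Lem: one-dimensional}(2) for $U=V$.
If $G'$ is neither $\Sp(p,q)$ nor complex symplectic, Lemmas~\ref{Lem: factor} and~\ref{Lem: one-dimensional} show that the space has dimension at most one.

In the two remaining cases, $I(s_0)=R(V^c)$.
For these groups, a $K'$-type occurring in $\omega_V$ also occurs in $\omega_{V^c}$, and in both its degree is the sum of the entries of its highest weight \cite{AB95,LPTZ03}.
So Lemma~\ref{Lem: one-dimensional}(2) applies with $U=V^c$ and gives the same bound.

We now construct a nonzero element. There are surjections
\[
\omega\to\pi\otimes X,\qquad \omega^\vee\to\pi^\vee\otimes\pi'^\vee,
\]
the second being the $\delta$-twist of $\omega\to\pi\otimes\pi'$.
Take their tensor product and contract $\pi$ with $\pi^\vee$. The result is a surjection $R(V)\to X\otimes\pi'^\vee$. Let $B$ be the composite
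\[
I(s_0)\twoheadrightarrow R(V)\twoheadrightarrow X\otimes\pi'^\vee\subseteq X\otimes X^\vee .
\]
The operators in the image of $B$ vanish on $\rad X$, and some of them induce nonzero operators on $X/\rad X=\pi'$.

By one-dimensionality, $Z_X^*$ is a nonzero multiple of $B$, so it has the same two properties. The assertions about $\ord$ follow from \eqref{Eq: subquotient}.
\end{proof}

\section{Proofs of the main theorems}\label{Sec: proofs}

Throughout this section $\pi$ occurs, and $\pi':=\theta(\pi)$.

\subsection{The standard module of the small theta lift}

We first determine the maps from a full lift to costandard modules.

\begin{lem}\label{Lem: costandard}
The space $\Hom_{G'}(\Theta(\pi),\nabla(\tau))$ is one-dimensional if $\tau\simeq\pi'$, and is zero otherwise.
\end{lem}

\begin{proof}
The image of a nonzero map has top $\pi'$ and socle $\tau$.
Thus $\pi'$ is a constituent of $\nabla(\tau)$, and \eqref{Eq: monotone} gives $\ord(\pi')\leq\ord(\tau)$.
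Also $\tau$ is a constituent of $\Theta(\pi)$. By Theorem~\ref{Thm: intro-pole} it cannot lie in the radical, so $\tau\simeq\pi'$.
In that case the dimension is one because $[\nabla(\pi'):\pi']=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: intro-standard}]
Put $X:=\Theta(\pi)$. Among the exponents of the constituents of $X$, choose one, say $\nu$, of maximal norm. Then $X\in\mathcal C_\nu$.
By Lemma~\ref{Lem: leading exponent}, the module $J:=J_\nu(X)$ is nonzero. Its constituents are the $T_\tau$, where $\tau$ runs over the constituents of $X$ with $\nu(\tau)=\nu$, counted with multiplicity.
For such $\tau$ we have
\[
\Hom_M(J,T_\tau)=\Hom_{G'}(X,\nabla(\tau)).
\]
Lemma~\ref{Lem: costandard} now shows that $\nu=\nu(\pi')$ and that the top of $J$ is $T_{\pi'}$.

We claim that $J$ is irreducible. If not, it has a quotient that is a non-split extension of $T_{\pi'}$ by some $T_\tau$, where $\tau$ is a constituent of $\rad X$.
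By the K\"unneth formula and Lemma~\ref{Lem: GL tempered}, the modules $T_\tau$ and $T_{\pi'}$ have the same general linear factors.
Then \eqref{Eq: GL part} gives $\ord(\tau)=\ord(\pi')$, contrary to Theorem~\ref{Thm: intro-pole}. This proves the claim.

The module $X^\dagger$ has the same constituents as $X$, so $J_\nu(X^\dagger)\simeq T_{\pi'}$ as well.
By Lemma~\ref{Lem: leading exponent}(3) there is a nonzero map $X^\dagger\to\nabla(\pi')$. Applying $\dagger$, we obtain a nonzero map
\[
\Delta(\pi')\longrightarrow X .
\]
Its image has $\pi'$ as a quotient. As $\pi'$ is not a constituent of $\rad X$, the image is not contained in the unique maximal submodule of $X$. So the map is onto.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: intro-standard}]
Part (1) is immediate.
By Vogan's theory \cite{Vog79,Vog81}, each minimal $K'$-type of $\Delta(\pi')$ has multiplicity one and survives in $\pi'$. These properties pass to the intermediate quotient $\Theta(\pi)$.
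A $K'$-type not contained in the radical generates $\Theta(\pi)$, which proves (2).
Part (3) follows from Lemma~\ref{Lem: costandard} and \eqref{Eq: adjunction}.
\end{proof}

\subsection{The second layer of the full theta lift}

\begin{proof}[Proof of Theorem~\ref{Thm: intro-layer}]
Put $E:=\Ext^1_{G'}(\pi',\tau)$, a finite-dimensional space.
Since $\Hom_{G'}(\Theta(\pi),\tau)=0$, we have an exact sequence
\begin{equation}\label{Eq: Ext}
0\to\Hom_{G'}(\rad\Theta(\pi),\tau)\to E\to\Ext^1_{G'}(\Theta(\pi),\tau).
\end{equation}
This gives the upper bound.

For the lower bound, assume $E\neq0$ and form the universal extension
\[
0\to\tau\otimes E^*\to X\to\pi'\to0 .
\]
We have $\ord(X)\geq\ord(\pi')>\ord(\tau)$. By \eqref{Eq: subquotient}, the operators in the image of $Z_X^*$ kill $\tau\otimes E^*$, so $Z_X^*$ takes values in $X\otimes\pi'^\vee$.
As $\pi'$ is a quotient of $\omega$, Lemma~\ref{Lem: factor} shows that $Z_X^*$ factors through $R(V)$.
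By \eqref{Eq: seesaw} it corresponds to a nonzero $G$-map
\[
\phi:\Theta(\pi')\longrightarrow\Theta(X)^\dagger .
\]
From \eqref{Eq: right exact} we have an exact sequence
\[
0\to\Theta(\tau)^\dagger\otimes E^*\to\Theta(X)^\dagger\to\Theta(\pi')^\dagger .
\]
Lemma~\ref{Lem: one-dimensional}(1) gives $\Hom_G(\Theta(\pi'),\Theta(\tau)^\dagger)=0$.
So the composite of $\phi$ with the last arrow is nonzero, and by the same lemma its image is $\theta(\pi')=\pi$.
Hence $\phi$ maps $\rad\Theta(\pi')$ into $\Theta(\tau)^\dagger\otimes E^*$. This defines a linear map
\[
\beta:E\longrightarrow\Hom_G(\rad\Theta(\pi'),\Theta(\tau)^\dagger).
\]
The module $\Theta(\tau)^\dagger$ is zero or has irreducible socle $\theta(\tau)$. So the rank of $\beta$ is at most $[\Theta(\pi'):\theta(\tau)]$.

Take $\xi\in\ker\beta$, and let $X_\xi$ be the corresponding extension of $\pi'$ by $\tau$. It is the push-out of $X$ along $\xi:E^*\to\BC$.
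The composite
\[
\Theta(\pi')\xrightarrow{\ \phi\ }\Theta(X)^\dagger\longrightarrow\Theta(X_\xi)^\dagger
\]
kills the radical. It therefore gives a map $\pi\to\Theta(X_\xi)^\dagger$ whose composite with $\Theta(X_\xi)^\dagger\to\Theta(\pi')^\dagger$ is nonzero.
Applying $\dagger$ and \eqref{Eq: adjunction}, we obtain a map $\Theta(\pi)\to X_\xi$ whose composite with $X_\xi\to\pi'$ is nonzero.
This says that $\xi$ maps to zero in $\Ext^1_{G'}(\Theta(\pi),\tau)$.
By \eqref{Eq: Ext}, we conclude that $\dim\Hom_{G'}(\rad\Theta(\pi),\tau)\geq\dim\ker\beta$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: intro-criterion}]
If $\Theta(\pi)$ is reducible, it has a quotient that is a non-split extension of $\pi'$ by an irreducible module $\tau$. By Theorem~\ref{Thm: intro-pole}, $\tau$ is a lower neighbour of $\pi'$. This proves (1).

In (2), Theorem~\ref{Thm: intro-layer} shows that $\rad\Theta(\pi)\neq0$, or else $\tau$ occurs and $\theta(\tau)$ is a constituent of $\Theta(\pi')$. In the latter case $\Theta(\pi')$ is reducible, because $\theta(\tau)\not\simeq\pi$.
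For (3), apply (1) and (2) to both orderings of the pair.
\end{proof}

\subsection{Smooth theta lifts}\label{Subsec: smooth}

Let $\Pi$ be an irreducible Casselman--Wallach representation of $G$ that is a continuous quotient of the smooth Weil representation.
Denote its smooth full and small lifts by $\Theta^\infty(\Pi)$ and $\theta^\infty(\Pi)$.

\begin{thm}
The representation $\Theta^\infty(\Pi)$ is a quotient of the smooth standard representation with Langlands quotient $\theta^\infty(\Pi)$.
Every constituent $\tau$ of its radical satisfies $\ord(\tau)<\ord(\theta^\infty(\Pi))$.
\end{thm}

\begin{proof}
Let $\pi$ be the Harish-Chandra module of $\Pi$.
The Fock model is dense in the smooth Weil representation, so the Harish-Chandra module of $\Theta^\infty(\Pi)$ is a nonzero quotient of $\Theta(\pi)$; see \cite[Section 4.2]{GWa}.
Now apply Theorems~\ref{Thm: intro-standard} and~\ref{Thm: intro-pole}, together with the exactness of Casselman--Wallach globalization.
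\end{proof}

\section{Sharpness of the main theorem}\label{Sec: examples}

In this section $G'=\SL_2(\BR)$, so that $n+\kappa=3$, and $G=\RO(p,1)$ with $p$ odd.
For $c\geq1$, let $D_c^\pm$ be the discrete series, or limit of discrete series, with extremal weight $\pm c$.

First take $p=1$. Then \eqref{Eq: size} holds and $s_0=\frac12$.
The trivial module $\mathbf 1$ of $G'$ occurs; let $\pi$ be its small lift. We have
\[
L(s,\mathbf1)=\Gamma_\BR(s+1)\Gamma_\BR(s)\Gamma_\BR(s-1),
\]
so $\ord(\mathbf1)=1$, whereas $\ord(D_2^\pm)=0$.
The standard module $\Delta(\mathbf1)$ has radical $D_2^+\oplus D_2^-$, so both $D_2^\pm$ are lower neighbours of $\mathbf 1$.
Neither occurs, since the weights $\pm2$ are not in the joint harmonics.
Theorems~\ref{Thm: intro-standard} and~\ref{Thm: intro-layer} give $\Theta(\pi)\simeq\Delta(\mathbf1)$. Thus a full lift can be the whole of a reducible standard module.

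Now take $p\geq3$, so that \eqref{Eq: size} fails. Put $c:=\frac{p-1}2$.
Let $\pi$ be the spherical principal series of $\RO(p,1)$ with parameter $c-1$, normalized so that the trivial representation has parameter $c$.
As $0\leq c-1<c$, the module $\pi$ is irreducible, unitary and self-dual.

\begin{lem}
For a suitable choice of the additive character, $\theta(\pi)\simeq D_c^+$ and $\Theta(\pi)$ is reducible.
\end{lem}

\begin{proof}
Let $C$ be the Casimir element of $\g$, and let $C_\pi$ be its value on $\pi$. The natural map
\[
\bigl(U(\g)\otimes_{U(\mathfrak k)}\BC\bigr)\big/(C-C_\pi)\longrightarrow\pi
\]
is an isomorphism, since both sides contain each space of spherical harmonics once. Hence
\[
\Theta(\pi)=\omega^K/(C-C_\pi)\omega^K .
\]
In the Fock model, $\omega^K=\BC[r_+,r_-]$ with $r_+=z_1^2+\cdots+z_p^2$ and $r_-=z_{p+1}^2$.
Choose the additive character so that the constant polynomial $v$ has weight $c$.
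Up to nonzero scalars and terms of lower degree, the raising and lowering operators $e,f\in\g'$ act as multiplication by $r_+$ and $r_-$.
So the vectors $e^af^bv$ form a basis of $\omega^K$.

On $\omega$, the operator $C$ is an affine function of the Casimir element of $\g'$, and the value $C_\pi$ corresponds to the infinitesimal character $c-1$ of $\g'$ \cite{Prz96}.
It follows that $\Theta(\pi)$ has the basis
\[
e^av\quad(a\geq0),\qquad f^bv\quad(b\geq1),
\]
and that $efv=0$ in $\Theta(\pi)$.
The vectors $f^bv$ with $b\geq1$ therefore span a nonzero proper submodule, and the quotient is $D_c^+$.
\end{proof}

Since $D_c^+$ is tempered, it is its own standard module. So $\Theta(\pi)$ is not a quotient of $\Delta(\theta(\pi))$.
For $p=3$ we have $m=n+\kappa+1$, and the bound \eqref{Eq: size} in Theorem~\ref{Thm: intro-standard} cannot be raised even by one.

\end{document}
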